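\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, bookmarks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\vr}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\psol}{\mathbf{PSol}}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=16pt

\title[Domination by compact operators]{Domination by compact operators on
$C^*$-algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


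\begin{abstract}
Let $\A$ and $\B$ be $C^*$-algebras. Oikhberg and Spinu proved that
compactness passes from $S$ to $T$, for all $0 \leq T \leq S : \A \to \B$,
exactly when $\A$ is scattered or $\B$ is compact. We give a short proof of
their theorem in its full form, which includes operators defined on ordered
Banach spaces, and counterexamples with $S$ of rank one. The proof starts
from the definitions and uses only basic $C^*$-algebra theory. Sufficiency
follows from a truncation estimate. For necessity, we average states with
signs, and apply Bessel's inequality.
\end{abstract}

\maketitle

\section{Preliminaries}\label{sec:first}

\subsection{Introduction}\label{ss:intro}

By an \emph{ordered Banach space} (\emph{OBS}) we mean a real Banach space
$E$ with a closed proper cone $E_+$. We write $\ball(E)$ for the closed unit
ball, and $\ball(E)_+$ for its positive part. The space is \emph{generating}
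if $E = E_+ - E_+$. In that case $\ball(E)$ lies in a multiple of
$\ball(E)_+ - \ball(E)_+$ (see \cite{An}), so an operator $T$ on $E$ is
compact as soon as $T(\ball(E)_+)$ is relatively compact. The same criterion
holds on a $C^*$-algebra and on its dual, where every element of the unit
ball equals $x_1 - x_2 + i(x_3 - x_4)$, with $x_k \geq 0$ and
$\|x_k\| \leq 1$. We count these complex spaces among the generating OBSs.

A $C^*$-algebra $\B$ is \emph{compact} if $x \mapsto bxb$ is a compact
operator on $\B$ for every $b \in \B$. A non-zero projection $p$ in a
$C^*$-algebra $\A$ is \emph{minimal} if $p \A p = \C p$; in a von Neumann
algebra, this agrees with minimality in the order sense. A positive
functional on $\A$ is \emph{atomic} if each non-zero projection of
$\A^{\star\star}$ below its support has a minimal subprojection, and $\A$ is
\emph{scattered} if all its positive functionals are atomic (see \cite{Je},
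\cite{OS}). Any non-zero projection of $\A^{\star\star}$ lies above the
support of some state. Hence $\A$ is scattered iff every non-zero projection
of $\A^{\star\star}$ has a minimal subprojection.

The Domination Problem for compact operators asks when $0 \leq T \leq S$,
with $S$ compact, forces $T$ to be compact. For Banach lattices, the basic
results are those of Dodds and Fremlin \cite{DF} and Wickstead \cite{Wi}. For
operators from one $C^*$-algebra to another, Oikhberg and Spinu \cite{OS}
showed that this happens iff the domain is scattered or the range algebra is
compact. Our purpose is to simplify their proof, which is the only one we
know of.

Most of the work in \cite{OS} concerns the domain $\A$. For scattered $\A$,
weak compactness of the dominated operator is derived from Pfitzner's theorem
\cite{Pf}, and then improved to compactness through a Schur-type property of
the trace class. For non-scattered $\A$, a copy of $L_1(0,1)$ is placed in
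$\A^\star$ by means of the type decomposition of $\A^{\star\star}$, the
structure theory of type $I$ algebras, and a normal conditional expectation
onto the hyperfinite $II_1$ factor. The treatment of the range algebra rests
on Ylinen's results on compact elements, and on the spectral characterization
of compact $C^*$-algebras. None of these tools is used below. The main change
is Lemma \ref{lem:signs}, in which the required functionals are written down
as signed averages of states.

Several ingredients are borrowed, although we prove each of them. Positive
solids are used as in \cite{OS}, where a truncation like ours is applied to
Schatten spaces \cite[Lemma 1.2.7]{OS}. The truncation estimate for
functionals is standard (it is a form of the ``gentle measurement'' lemma
\cite{Win}). The formula for the final counterexample is a variant of the one
in \cite[Lemma 2.2.5]{OS}, which has its lattice antecedent in \cite{Wi}. The
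facts on minimal projections are known, and so is the principle that
scatteredness is detected by abelian subalgebras; see \cite{Je}, \cite{Hu},
and \cite[Theorem 1.4]{GK}. The dyadic splitting of a space without isolated
points is classical \cite{PS}. Finally, our averaging is modeled on a familiar
Banach space device: send the basis of a copy of $\ell_1$ to the Rademacher
functions, and extend this map into $L_\infty$ to the whole space
(cf.~\cite{Pe}, \cite{Ro}).

Subsection \ref{ss:min} contains two lemmas on minimal projections, and
Subsection \ref{ss:solids} the truncation argument. The theorem is stated and
proved in Section \ref{sec:main}. Section \ref{sec:misc} records two
by-products.

All operators are bounded and linear. As in \cite{OS}, the symbol $\star$
marks Banach space duals and adjoints, while $*$ is the involution. The unit
of the bidual of a $C^*$-algebra is denoted by $\one$, and elements of
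$\A^\star$ are identified with normal functionals on the von Neumann algebra
$\A^{\star\star}$. We freely use the Gelfand representation, quotients,
approximate units, the Cauchy--Schwarz inequality, and the extension of
states from $C^*$-subalgebras; see \cite[Chapters I and III]{Tak}. A
\emph{masa} is a maximal abelian $C^*$-subalgebra. We identify it with
$C_0(X)$, for a locally compact Hausdorff space $X$.

\subsection{Minimal projections}\label{ss:min}

\begin{lemma}\label{lem:min}
Let $\A$ be a $C^*$-algebra.
\begin{enumerate}
\item
If $p$ is a finite sum of minimal projections of $\A$, then $p \A p$ is
finite dimensional.
\item
If $C_0(X)$ is a masa in $\A$, and $t$ is an isolated point of $X$, then
$\chi_{\{t\}}$ is a minimal projection of $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to check that $\dim q \A r \leq 1$ for minimal $q$ and $r$.
If $v \in q \A r$ has norm one, then $v v^* = q$. So any $w \in q \A r$
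satisfies $w = v (v^* w) \in v (r \A r) = \C v$.

(2) Let $p = \chi_{\{t\}}$. Since $cp = pc = c(t) p$ for $c \in C_0(X)$, the
$*$-algebra $p \A p$ commutes with $C_0(X)$. By maximality it is contained in
$C_0(X)$, and hence $p \A p = p\, C_0(X)\, p = \C p$.
\end{proof}

\begin{lemma}\label{lem:quotient}
A $C^*$-algebra $\A$ which is not scattered has a non-zero quotient without
minimal projections.
\end{lemma}

\begin{proof}
Let $z$ be the supremum of all minimal projections of $\A^{\star\star}$. It
is invariant under unitary conjugation, hence central. Take a projection
$e \neq 0$ in $\A^{\star\star}$ with no minimal subprojection. If $p$ is
minimal, then the positive element $x = epe$ satisfies
$x \A^{\star\star} x \subset \C x$. Were $x$ non-zero, $x/\|x\|$ would be a
minimal projection below $e$. Thus $pe = 0$ for all such $p$, and
$z \neq \one$.

The quotient $\D = (\one - z) \A$ of $\A$ is weak$^*$ dense in
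$(\one - z) \A^{\star\star}$, so it is non-zero. If $q$ were a minimal
projection of $\D$, density would give $q \A^{\star\star} q = \C q$. Then
$q \leq z$, which is incompatible with $0 \neq q \leq \one - z$.
\end{proof}

\subsection{Compactness of positive solids}\label{ss:solids}

The \emph{positive solid} $\psol(M)$ of a set $M$ of positive elements is the
union of the order intervals $[0,y] = \{x : 0 \leq x \leq y\}$, over
$y \in M$.

\begin{proposition}\label{prop:solid}
Suppose $Z$ is either the dual of a scattered $C^*$-algebra $\A$, or a
compact $C^*$-algebra $\B$. Then relatively compact subsets of $Z_+$ have
relatively compact positive solids.
\end{proposition}

\begin{proof}
Let $M \subset Z_+$ be relatively compact. After scaling, $M$ and $\psol(M)$
lie in $\ball(Z)$. Given $\vr > 0$, we find a compact operator $Q$ on $Z$
with $\|x - Qx\| \leq 2 \vr$ for all $x \in \psol(M)$. This will show that
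$\psol(M)$ is totally bounded. In both cases we use the identity
\begin{equation}\label{eq:trunc}
a - uau = (\one - u) a + u a (\one - u) ,
\end{equation}
and the fact that a bounded, pointwise convergent net of operators converges
uniformly on $M$.

Suppose $Z = \A^\star$. As $\A$ is scattered, a maximal orthogonal family of
minimal projections in $\A^{\star\star}$ has sum $\one$. Therefore some
finite partial sum $u$ satisfies $g(\one - u) \leq \vr^2$ for all $g \in M$.
Set $(Qf)(a) = f(uau)$. By Lemma \ref{lem:min}(1), $Q$ has finite rank. If
$0 \leq f \leq g \in M$ and $a \in \ball(\A)$, then \eqref{eq:trunc} and the
Cauchy--Schwarz inequality give
$$
|f(a) - f(uau)| \leq 2 f(\one - u)^{1/2} \leq 2 g(\one - u)^{1/2}
\leq 2 \vr .
$$

Suppose $Z = \B$. Choose $u \in \ball(\B)_+$ from an approximate unit, so
that $\|(\one - u) y\| \leq \vr^2$ for all $y \in M$. The operator $Qx = uxu$
is compact by assumption. If $0 \leq x \leq y \in M$, then
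$$
\|x^{1/2} (\one - u)\|^2 = \|(\one - u) x (\one - u)\| \leq
\|(\one - u) y (\one - u)\| \leq \vr^2 .
$$
Hence $\|(\one - u) x\| = \|x (\one - u)\| \leq \vr$, and \eqref{eq:trunc}
yields $\|x - Qx\| \leq 2 \vr$.
\end{proof}

\section{Main results on domination}\label{sec:main}

\subsection{Operators dominated by a compact operator}\label{ss:main}

The next two statements are Theorem 2.2.1 and Corollary 2.2.2 of \cite{OS}.

\begin{theorem}[Oikhberg--Spinu]\label{thm:main}
Let $E$ be a generating OBS, and let $\A$, $\B$ be $C^*$-algebras.
\begin{enumerate}
\item
If $\A$ is scattered, $0 \leq T \leq S : E \to \A^\star$, and $S$ is compact,
then so is $T$.
\item
If $\B$ is compact, $0 \leq T \leq S : E \to \B$, and $S$ is compact, then so
is $T$.
\item
If $\A$ is not scattered and $\B$ is not compact, then some rank one operator
$S : \A \to \B$ dominates a non-compact operator $T \geq 0$.
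\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For $C^*$-algebras $\A$ and $\B$, these two conditions are equivalent:
\begin{enumerate}
\item
$\A$ is scattered, or $\B$ is compact.
\item
Every positive operator from $\A$ to $\B$ which is dominated by a compact
operator is compact.
\end{enumerate}
\end{corollary}

Part (3) of the theorem requires one lemma for each algebra. In the first, a
masa serves only to select a family of states and to bound norms from below.
The signs multiply the states themselves, so the order estimate holds on all
of $\A$, however the states are extended from the masa.

\begin{lemma}\label{lem:signs}
If $\A$ is not scattered, then there exist $\psi \in \A^\star_+$ and a
weak$^*$ null sequence of hermitian functionals $\phi_n \in \A^\star$, such
that $-\psi \leq \phi_n \leq \psi$ and $\|\phi_n\| \geq 1/2$ for every $n$.
\end{lemma}

\begin{proof}
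Composing functionals with a quotient homomorphism preserves their norms,
order, and weak$^*$ convergence. By Lemma \ref{lem:quotient}, we may thus
assume that $\A$ is non-zero and has no minimal projections. Let $C_0(X)$ be
a masa in $\A$. Then $X$ is non-empty, and by Lemma \ref{lem:min}(2) it has
no isolated points.

We choose real functions $a_1, a_2, \ldots \in \ball(C_0(X))$ so that, for
every $k$ and every $s \in \Delta_k = \{-1,1\}^k$, the open set
$$
U_s = \{ t \in X : s_n a_n(t) > 1/2 \text{ for } 1 \leq n \leq k \}
$$
is non-empty. For $k = 0$ the only such set is $X$. Once $a_1, \ldots, a_k$
are chosen, the sets $U_s$ ($s \in \Delta_k$) are disjoint, and each contains
two distinct points $t_s^+$ and $t_s^-$. Urysohn's Lemma provides $a_{k+1}$
with $a_{k+1}(t_s^\pm) = \pm 1$ for all $s \in \Delta_k$, completing the
inductive step.

For each $s$, extend the evaluation at some point of $U_s$ to a state
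$\omega_s$ of $\A$. Fix a free ultrafilter $\U$ on $\N$, and for $a \in \A$
put
$$
\psi(a) = \lim_{k \to \U} \frac{1}{2^k} \sum_{s \in \Delta_k} \omega_s(a) ,
\qquad
\phi_n(a) = \lim_{k \to \U} \frac{1}{2^k}
\sum_{s \in \Delta_k} s_n \omega_s(a)
$$
(the second average is defined for $k \geq n$). The averages are bounded by
$\|a\|$, so the limits exist and define elements of $\A^\star$. From
$-\omega_s \leq s_n \omega_s \leq \omega_s$ we get
$-\psi \leq \phi_n \leq \psi$. From $s_n \omega_s(a_n) > 1/2$ we get
$\|\phi_n\| \geq 1/2$. Finally, the functions $s \mapsto s_n$ are orthonormal
for the uniform probability on $\Delta_k$. By Bessel's inequality, for
$k \geq N$,
$$
\sum_{n=1}^N \Big| \frac{1}{2^k} \sum_{s \in \Delta_k} s_n \omega_s(a) \Big|^2
\leq \frac{1}{2^k} \sum_{s \in \Delta_k} |\omega_s(a)|^2 \leq \|a\|^2 .
$$
Letting $k \to \U$, and then $N \to \infty$, we obtain
$\sum_n |\phi_n(a)|^2 \leq \|a\|^2$. In particular, $\phi_n(a) \to 0$.
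\end{proof}

\begin{lemma}\label{lem:c0}
If $\B$ is not compact, then there exist $y \in \B_+$ and a linear isometry
$J : c_0 \to \B$, such that $-y \leq J \alpha \leq y$ for every real sequence
$\alpha \in \ball(c_0)$.
\end{lemma}

\begin{proof}
Take $b \in \B$ for which $x \mapsto bxb$ is not compact, and let $C_0(Y)$ be
a masa containing $h = b^* b + b b^*$. For $\vr > 0$, consider the open set
$V_\vr = \{t \in Y : h(t) > \vr\}$.

If $V_\vr$ is finite, then its points are isolated. By Lemma \ref{lem:min},
$p = \chi_{V_\vr}$ then satisfies $\dim p \B p < \infty$. Moreover,
$\|(\one - p) h (\one - p)\| \leq \vr$, so both $\|b - bp\|$ and $\|b - pb\|$
are at most $\vr^{1/2}$. Thus $x \mapsto bxb$ is within $2 \|b\| \vr^{1/2}$
of the finite rank operator $x \mapsto bpxpb$. This cannot happen for all
$\vr$, so we can fix $\vr$ for which $V_\vr$ is infinite.

Like any infinite Hausdorff space, $V_\vr$ contains a sequence of disjoint
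non-empty open sets $W_n$. Pick positive norm one functions $y_n \in C_0(Y)$
vanishing outside $W_n$. Then $J \alpha = \sum_n \alpha_n y_n$ is an isometry
on $c_0$, and $|J \alpha| \leq \chi_{V_\vr} \leq h/\vr$ pointwise on $Y$
whenever $\|\alpha\| \leq 1$. Take $y = h/\vr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1), (2) The set $T(\ball(E)_+)$ lies in the positive solid of the relatively
compact set $S(\ball(E)_+)$. By Proposition \ref{prop:solid}, it is
relatively compact. As $E$ is generating, $T$ is compact.

(3) Take $\psi$, $(\phi_n)$ from Lemma \ref{lem:signs}, and $y$, $J$ from
Lemma \ref{lem:c0}. Define $R : \A \to c_0$ by $Ra = (\phi_n(a))_n$. On a
compact subset of $c_0$, the coordinates tend to $0$ uniformly. Since
$\|\phi_n\| \geq 1/2$, the operator $R$ is not compact, and neither is $JR$.
Set
$$
Sa = 2 \psi(a) y , \qquad Ta = \psi(a) y + JRa .
$$
Then $S$ has rank one, and $T$ is not compact. For $a \geq 0$, the sequence
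$Ra$ is real, and $\|Ra\| \leq \psi(a)$. Consequently,
$-\psi(a) y \leq JRa \leq \psi(a) y$, that is, $0 \leq Ta \leq Sa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
$(1) \Rightarrow (2)$: Let $0 \leq T \leq S : \A \to \B$, with $S$ compact.
If $\B$ is compact, apply Theorem \ref{thm:main}(2) with $E = \A$. If $\A$ is
scattered, apply Theorem \ref{thm:main}(1) to
$0 \leq T^\star \leq S^\star : \B^\star \to \A^\star$, recalling that an
operator is compact iff its adjoint is (Schauder's Theorem).
The implication $(2) \Rightarrow (1)$ follows from Theorem \ref{thm:main}(3).
\end{proof}

\section{Miscellaneous remarks}\label{sec:misc}

\subsection{Compactness of order intervals}\label{ss:intervals}

The proof also recovers two descriptions contained in \cite{OS}: $\A$ is
scattered iff all order intervals in $\A^\star$ are compact, and $\B$ is
compact iff all order intervals in $\B$ are compact. In one direction, apply
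Proposition \ref{prop:solid} to a singleton. In the other, neither
$(\psi + \phi_n) \subset [0, 2\psi]$ nor $(y_n) \subset [0,y]$ has a norm
convergent subsequence. The corresponding result for preduals of arbitrary
von Neumann algebras \cite[Theorem 1.5.1]{OS} is not needed for Theorem
\ref{thm:main}, and is not reproved here.

\subsection{A remark on complete positivity}\label{ss:cp}

The operators $T$ and $S - T$ built for Theorem \ref{thm:main}(3) take values
in $C_0(Y)$. A positive map into an abelian $C^*$-algebra is completely
positive \cite[Section IV.3]{Tak}. Thus Corollary \ref{cor:main} remains true
if positivity and domination are understood in the completely positive sense.
The example in \cite{OS} has this feature as well.

\end{document}
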